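\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\st}{\,:\,}
\DeclareMathOperator{\prox}{prox}

\title{A Short Convergence Proof for the Proximal Power Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eigenvectors of convex, absolutely one-homogeneous functionals can be computed by
alternating a proximal step with a normalization. Bungert, Hait-Fraenkel, Papadakis, and
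Gilboa showed that a subsequence of this proximal power method converges to an eigenvector.
We give a simpler proof of their theorem. Each iterate solves a minimization problem on the
unit sphere, and it suffices to pass to the limit in the inequality which expresses this.
No extinction threshold, continuity of the proximal operator, or asymptotic collinearity is
needed. We also settle the case of vanishing regularization parameters, which the original
statement allows but its proof does not treat: the conclusion holds when their sum diverges
and can fail when it converges.
\end{abstract}

\section{Introduction}
Nonlinear eigenvectors describe the structures which a regularizer such as the total
variation preserves up to a loss of contrast, and on graphs they are used for clustering.
Most algorithms for finding them alternate between a convex subproblem and a normalization.
Examples are the inverse power method of \cite{HB}, the descent schemes of
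\cite{BLUvB,JSH}, and the discretized Rayleigh quotient flow of \cite{FAGP}.

Bungert, Hait-Fraenkel, Papadakis, and Gilboa \cite{BHPG} studied the power method of the
proximal operator itself. Their main theorem asserts subsequential convergence to an
eigenvector in a Hilbert space. Its proof combines four auxiliary results: a description of
the zeros of the proximal operator through a dual seminorm, the decrease of a Rayleigh
quotient, the continuity of the proximal operator in its argument and parameter, and the
asymptotic collinearity of each iterate with its image. The extension to Banach spaces and
other degrees of homogeneity in \cite{BB} likewise proceeds through energy decrease and
angular convergence. For homogeneity greater than one, \cite{LFT1} recasts the scheme as an
inverse power method, and \cite{LFT2} analyzes a different iteration based on the dual norm.

Here we show that the theorem of \cite{BHPG} follows from one inequality, obtained by
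viewing the method as the proximal point algorithm on the unit sphere. Both ideas behind
this have precedents. That a normalized proximal step of a one-homogeneous function solves a
norm-constrained problem was shown in $\R^n$ in \cite[Theorem~3.1]{HY} for the ball, and in
\cite[Lemma~D.1]{HW} for the $\ell^1$-norm on the sphere. That a descent method can make no
further progress from an accumulation point is a classical principle \cite{Z}, applied to
eigenproblems in \cite{HB,JSH}. Our observation is that, once the two are combined, one never
has to follow the images of the iterates to the limit.

The contributions of this note are:
\begin{enumerate}
\item We prove the convergence theorem of \cite{BHPG}, with an explicit eigenvalue, from one
elementary lemma (Sections~\ref{sec:sphere} and~\ref{sec:main}).
\item As a supplement, we find the sharp condition under which the regularization parameters
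may tend to zero (Sections~\ref{sec:vanishing} and~\ref{sec:toy}).
\end{enumerate}

\section{Setting and Definitions}
Throughout, $\calH$ is a real Hilbert space with unit sphere $S$, and
$J:\calH\to\R\cup\{\infty\}$ is convex, lower semi-continuous, and absolutely
one-homogeneous, that is, $J(0)=0$ and $J(tu)=|t|J(u)$ for $t\neq0$. Such a functional is
non-negative and subadditive. We write $\calN(J)=\{u\st J(u)=0\}$ and
\[
\partial J(v)=\{p\in\calH\st J(v)+\langle p,z-v\rangle\leq J(z)\ \text{ for all }z\in\calH\}.
\]

\paragraph{Proximal operator}
The only result we quote is the following textbook fact
\cite[Definition~12.23 and Proposition~12.26]{BC}. For $u\in\calH$ and $\alpha>0$ the
functional $v\mapsto\frac12\norm{v-u}^2+\alpha J(v)$ has a unique minimizer
$\prox^J_\alpha(u)$, and
\begin{equation}\label{eq:oc}
v=\prox^J_\alpha(u)\iff\frac{u-v}{\alpha}\in\partial J(v).
\end{equation}
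We note two consequences. If $p\in\partial J(v)$ and $n\in\calN(J)$, then
$\pm\langle p,n\rangle\leq J(v\pm n)-J(v)\leq0$. Thus subgradients are orthogonal to
$\calN(J)$, and
\begin{equation}\label{eq:inv}
u\in\calN(J)^\perp\implies\prox^J_\alpha(u)\in\calN(J)^\perp.
\end{equation}
Moreover, $\partial J(tu)=\partial J(u)$ for $t>0$ by homogeneity. Hence, whenever
$\alpha J(u)<1$,
\begin{equation}\label{eq:ev}
\prox^J_\alpha(u)=(1-\alpha J(u))\,u\iff J(u)\,u\in\partial J(u),
\end{equation}
where the condition on the right does not involve $\alpha$.

\paragraph{Proximal power method}
Given $f\in\calN(J)^\perp\setminus\{0\}$ with $J(f)<\infty$ and a parameter rule
$u\mapsto\alpha(u)$, the method reads
\begin{equation}\label{eq:ppm}
u^0=\frac{f}{\norm{f}},\qquad\alpha_k=\alpha(u^k),\qquad
v^k=\prox^J_{\alpha_k}(u^k),\qquad u^{k+1}=\frac{v^k}{\norm{v^k}}.
\end{equation}

\begin{assumption}[Compactness]\label{ass}
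For every $M\in\R$ the set $\{u\in\calH\st\norm{u}+J(u)\leq M\}$ is compact.
\end{assumption}

In \cite{BHPG} a Poincar\'e inequality is assumed as well, which we shall not use. The
iteration will take place in
\[
C:=\{u\in S\cap\calN(J)^\perp\st J(u)\leq J(u^0)\}.
\]
This set is closed, hence compact under Assumption~\ref{ass}. Since
$\calN(J)\cap\calN(J)^\perp=\{0\}$, we have $0<J<\infty$ on $C$.

\begin{definition}[Parameter rules]\label{def:rules}
A rule is \emph{admissible} if $0<\alpha(u)J(u)<1$ for all $u\in C$. For $c\in(0,1)$, the
\emph{constant rule} is $\alpha(u)=c/J(u^0)$ and the \emph{variable rule} is
$\alpha(u)=c/J(u)$.
\end{definition}

Both rules are admissible and satisfy $\alpha(u)\geq\alpha(u^0)>0$ on $C$. The same is true of
$\alpha(u)=\tau/(1+\tau J(u))$ with $\tau>0$, which corresponds to the scheme of \cite{FAGP}.

\begin{rem}[The variable rule]\label{rem:rule}
The convergence proof in \cite{BHPG} treats the two rules of Definition~\ref{def:rules}. The
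definition of the variable rule given there, however, only asks for $\alpha(u)\leq c/J(u)$.
All positive rules of this kind are admissible. We prove the conclusion for them whenever
$\sum_k\alpha_k=\infty$, and Section~\ref{sec:toy} shows that without this condition it is
false in general.
\end{rem}

\section{Analysis of the Proximal Power Method}

\subsection{A Proximal Step on the Sphere}\label{sec:sphere}
We begin by computing the proximal operator in polar coordinates (compare \cite{HY,HW}).

\begin{lemma}[Polar form of the proximal operator]\label{lem:polar}
Let $u\in S$ and $\alpha>0$ satisfy $\alpha J(u)<1$, and set
$E(v):=\frac12\norm{v-u}^2+\alpha J(v)$. Then $E$ has exactly one minimizer $w$ on $S$. It
satisfies $E(w)<1$ and
\[
\prox^J_\alpha(u)=(1-E(w))\,w.
\]
\end{lemma}

\begin{proof}
Let $m:=\inf_SE$, so that $0\leq m\leq E(u)<1$. For $r>0$ and $z\in S$ we have
$\norm{rz-u}^2=(1-r)^2+r\norm{z-u}^2$, and therefore
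\[
E(rz)=\tfrac12(1-r)^2+rE(z)=m-\tfrac12m^2+\tfrac12(r-1+m)^2+r\,(E(z)-m).
\]
Also $E(0)=\frac12>m-\frac12m^2$. Hence $\inf_\calH E=m-\frac12m^2$, and the minimizers of $E$
on $\calH$ are precisely the points $(1-m)z$ with $z\in S$ and $E(z)=m$. There is exactly one
such point, namely $\prox^J_\alpha(u)$.
\end{proof}

\subsection{Convergence to an Eigenvector}\label{sec:main}
The theorem follows by applying the lemma first to the iterates and then to their limit.

\begin{thm}[Convergence of the proximal power method, cf.~\cite{BHPG}]\label{thm:main}
Let Assumption~\ref{ass} hold and let the parameter rule be admissible. Then \eqref{eq:ppm} is
well-defined. For the constant rule, for the variable rule, and more generally whenever
$\alpha_k\not\to0$, a subsequence of $(u^k)$ converges in norm to a unit vector $u^*\in C$ with
\begin{equation}\label{eq:claim}
\prox^J_{\alpha(u^*)}(u^*)=\lambda u^*,\qquad\lambda=1-\alpha(u^*)J(u^*)\in(0,1).
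\end{equation}
\end{thm}

\begin{proof}
If $u^k\in C$, then Lemma~\ref{lem:polar} shows that $v^k\neq0$ and
\begin{equation}\label{eq:key}
J(u^{k+1})+\frac{\norm{u^{k+1}-u^k}^2}{2\alpha_k}\leq J(z)+\frac{\norm{z-u^k}^2}{2\alpha_k},
\qquad\forall z\in S.
\end{equation}
Taking $z=u^k$ gives $J(u^{k+1})\leq J(u^k)$, and with \eqref{eq:inv} we get $u^{k+1}\in C$.
By induction the iteration is well-defined, stays in $C$, and does not increase $J$.

Since $\alpha_k\not\to0$ and $C$ is compact, there are $a>0$ and a subsequence with
$\alpha_{k_j}\geq a$ and $u^{k_j}\to u^*\in C$. Monotonicity and lower semi-continuity give
$J(u^*)\leq J(u^k)$ for \emph{every} $k$. In particular,
$aJ(u^*)\leq\alpha_{k_j}J(u^{k_j})<1$, and the left-hand side of \eqref{eq:key} is at least
$J(u^*)$. Letting $k=k_j\to\infty$ on its right-hand side yields
\[
J(u^*)\leq J(z)+\frac{\norm{z-u^*}^2}{2a},\qquad\forall z\in S.
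\]
So $u^*$ minimizes $\frac12\norm{\cdot-u^*}^2+aJ$ on $S$, and Lemma~\ref{lem:polar} gives
$\prox^J_a(u^*)=(1-aJ(u^*))u^*$. Since $0<\alpha(u^*)J(u^*)<1$, we may replace $a$ by
$\alpha(u^*)$ thanks to \eqref{eq:ev}, and this is \eqref{eq:claim}.
\end{proof}

\begin{rem}[Comparison with the original proof]
The estimates of \cite{BHPG} compare $v^k$ with the single competitor $\norm{v^k}u^k$, which
amounts to the case $z=u^k$ of \eqref{eq:key}. To identify the limit one then has to prove
separately that the parameters converge, that $v^{k_j}$ converges to a proximal point of
$u^*$, that this point is non-zero, and that it is collinear with $u^*$. Keeping all
competitors $z$ removes these four steps, because the next iterate enters the limit only
through the bound $J(u^{k+1})\geq J(u^*)$.
\end{rem}

\begin{rem}[Accumulation points and angles]
If $\inf_k\alpha_k>0$, as for the constant and variable rules, the proof applies to every
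convergent subsequence, and $z=u^*$ in \eqref{eq:key} shows $\lim_kJ(u^k)=J(u^*)$. Thus all
accumulation points are eigenvectors with the same energy. For the variable rule the
eigenvalue is $\lambda=1-c$. Asymptotic collinearity is a by-product: if $\theta_k$ is the
angle between $u^k$ and $v^k$, then $z=u^k$ gives
$1-\cos\theta_k\leq\alpha_k(J(u^k)-J(u^{k+1}))$, which is summable because
$\alpha_k<1/J(u^*)$.
\end{rem}

\subsection{Vanishing Parameters}\label{sec:vanishing}
Theorem~\ref{thm:main} contains every case treated by the proof in \cite{BHPG}. In view of
Remark~\ref{rem:rule} we also examine rules with $\alpha_k\to0$. Here we use the term of
\eqref{eq:key} which was discarded above, in the telescoping argument familiar from descent
methods.

\begin{prop}[Non-summable parameters]\label{prop:vanishing}
Let Assumption~\ref{ass} hold, let the parameter rule be admissible, and suppose that
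$\sum_k\alpha_k=\infty$. Then a subsequence of $(u^k)$ converges to some $u^*\in C$ which
satisfies \eqref{eq:claim}.
\end{prop}

\begin{proof}
The first paragraph of the previous proof applies, so $\mu:=\lim_kJ(u^k)$ exists. Testing the
definition of $\partial J(u)$ with $z=0$ and $z=2u$ gives $\langle p,u\rangle=J(u)$ for all
$p\in\partial J(u)$. By \eqref{eq:oc},
\[
p^k:=\frac{u^k-v^k}{\alpha_k}\in\partial J(v^k)=\partial J(u^{k+1}),
\]
so $e^k:=p^k-J(u^{k+1})u^{k+1}$ is the component of $p^k$ orthogonal to $u^{k+1}$. As $p^k$
differs from $(u^k-u^{k+1})/\alpha_k$ by a multiple of $u^{k+1}$, we get
$\norm{e^k}\leq\norm{u^k-u^{k+1}}/\alpha_k$. Summing \eqref{eq:key} with $z=u^k$ yields
$\sum_k\alpha_k\norm{e^k}^2\leq2J(u^0)$.

Hence there is a subsequence along which $e^k\to0$ and $u^{k+1}\to u^*\in C$, and so
$p^k\to\mu u^*$. By lower semi-continuity the subgradient inequality passes to the limit,
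giving $\mu u^*\in\partial J(u^*)$. It follows that
$\mu=\langle\mu u^*,u^*\rangle=J(u^*)$, and \eqref{eq:ev} gives \eqref{eq:claim}.
\end{proof}

\subsection{Summable Parameters: A Toy Example}\label{sec:toy}
Two pixels suffice to see that the condition in Proposition~\ref{prop:vanishing} is sharp. Let
$(a_k)_{k\geq0}$ be \emph{any} summable sequence of positive numbers. On $\calH=\R^2$ take
\[
J(u)=\kappa(|u_1|+|u_2|),\qquad\kappa:=\Bigl(5\sum_ka_k\Bigr)^{-1},\qquad
f=\bigl(\tfrac45,\tfrac35\bigr).
\]
Since $J$ is a norm, both Assumption~\ref{ass} and the Poincar\'e inequality hold. Define
\[
s_0:=0,\qquad x^k:=f-s_k(1,1),\qquad s_{k+1}:=s_k+\kappa a_k\norm{x^k}.
\]
By induction $0\leq s_k\leq\kappa\sum_{i<k}a_i<\frac15$, so $x^k$ has positive entries and
$\norm{x^k}\leq1$. At points with positive entries $\partial J=\{\kappa(1,1)\}$. By
\eqref{eq:oc}, the unit vectors $u^k:=x^k/\norm{x^k}$ therefore satisfy
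\[
\prox^J_{a_k}(u^k)=u^k-\kappa a_k(1,1)=\frac{x^{k+1}}{\norm{x^k}}.
\]
They are pairwise distinct, because the ratio of their entries increases strictly with $k$. We
may thus set $\alpha(u^k):=a_k$, and $\alpha(u):=1/(2J(u))$ for all other $u\neq0$. This rule
generates $(u^k)$, and it obeys $0<\alpha(u)\leq c/J(u)$ with $c=\frac12$, since
$a_kJ(u^k)\leq\sqrt2/5$.

The sequence $(s_k)$ increases to a limit of at most $\frac15$, so the whole sequence $(u^k)$
converges to a vector $u^*$ with $u^*_1>u^*_2>0$. If
$\prox^J_{\alpha(u^*)}(u^*)=\lambda u^*$ held with $0<\lambda<1$, then \eqref{eq:oc} would
give $(1-\lambda)u^*=\alpha(u^*)\kappa(1,1)$, which is impossible.

\section{Conclusion and Outlook}
For one-homogeneous functionals the proximal power method is the proximal point algorithm on
the unit sphere, and its convergence theorem follows by taking a limit in the resulting
minimality condition. The parameters may even tend to zero, as long as their sum diverges. The
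separation of radius and direction in Lemma~\ref{lem:polar} uses both the inner product and
homogeneity of degree one. It would be interesting to find a similarly direct argument in the
Banach space setting of \cite{BB}.

\end{document}
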